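\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,hmargin=2.8cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\veps}{\varepsilon}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\JJ}{\mathsf{J}}

\title{Hartree Dynamics of Extended Non-Relativistic Fermi Gases\\ for All Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
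\maketitle

\begin{abstract}
We consider $N$ non-relativistic fermions in three dimensions at density of order $\veps^{-3}$, in the semiclassical scaling, with $\veps$ independent of $N$. Fresta, Porta and Schlein derived the Hartree equation for this system, uniformly in the volume, for short times. We derive it on every bounded time interval, for every regular, short-range, thermodynamically stable interaction. The initial data have a local semiclassical structure and a locally bounded momentum moment of some order larger than three. We also reduce the bound on the number of particles outside the Hartree Slater determinant from $O(\veps N)$ to $O(\veps^3N)$, and we show that this order is optimal. The main step is a volume-independent bound on the local density of the Hartree solution. It rests on an estimate for the kinetic energy that crosses a hypersurface of space-time.
\end{abstract}

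\tableofcontents

\section{Introduction}

Consider $N$ fermions in $\R^3$ at density of order $\veps^{-3}$, with an interaction of range one. Their kinetic and potential energies are comparable for the Hamiltonian
\begin{equation}\label{eq:H}
H_N=\sum_{j=1}^N-\veps^2\Delta_{x_j}+\veps^3\sum_{i<j}V(x_i-x_j)\qquad\text{on }L^2_{\rm a}(\R^{3N}).
\end{equation}
Let $\psi_t=e^{-iH_Nt/\veps}\psi$, and let $\gamma_t$ be its one-particle reduced density matrix, with $\tr\,\gamma_t=N$. Suppose that $\psi$ is close to the Slater determinant associated with a rank-$N$ projection $\omega$. For small $\veps$ one expects $\gamma_t$ to stay close to the solution of the Hartree equation
\begin{equation}\label{eq:hartree}
i\veps\partial_t\omega_t=[-\veps^2\Delta+\Phi_t,\omega_t],\qquad \Phi_t=V*\rho_t,\qquad\rho_t(x)=\veps^3\omega_t(x;x),\qquad\omega_0=\omega.
\end{equation}
A convenient measure of the error is the number of particles outside the Hartree determinant,
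\begin{equation}\label{eq:alpha}
\alpha(t)=\tr\,\gamma_t(1-\omega_t).
\end{equation}

In the mean-field regime $N=\veps^{-3}$ the gas fills a volume of order one. There the approximation was justified in \cite{EESY} for analytic potentials and short times, and in \cite{BPS} for regular potentials and all times; see also \cite{PP}. The estimates of \cite{BPS} keep the number of excitations bounded uniformly in $N$.

In an extended gas, $\veps$ is independent of $N$ and the volume $\veps^3N$ is arbitrarily large. Fresta, Porta and Schlein \cite{FPS1} gave the first derivation of \eqref{eq:hartree} in this setting. They proved
\begin{equation}\label{eq:FPS}
\alpha(t)\le C\big(\alpha(0)+\veps N\big)\qquad\text{for $t$ in a short interval,}
\end{equation}
with constants independent of the volume. For Slater initial data this gives $\|\gamma_t-\omega_t\|_{\HS}\le C\veps^{1/2}N^{1/2}$. For pseudo-relativistic particles they reached all times, and in \cite{FPS2} they extended that result to local observables. As they explain in \cite{FPS2}, the obstacle in the non-relativistic case is the unbounded velocity. Particles from far away might gather in a small region, and then the mean field would not be bounded uniformly in the volume. To our knowledge the restriction to short times has remained open. Global results on the Hartree equation at positive density, such as \cite{LS}, treat perturbations of a homogeneous state with finite relative energy.

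We prove that, if $V$ is stable and the initial momenta have a locally bounded moment of order $m>3$, then
\begin{equation}\label{eq:intro}
\alpha(t)\le C_T\big(\alpha(0)+\veps^3N\big)\qquad\text{for }0\le t\le T,\text{ for every }T.
\end{equation}
Thus the evolution creates only $O(1)$ excitations per unit volume. For Slater initial data we obtain $\|\gamma_t-\omega_t\|_{\HS}\le C_T\veps^{3/2}N^{1/2}$. The term $\veps^3N$ in \eqref{eq:intro} cannot be improved.

The central problem is to exclude concentration, and we reduce it to a question about classical trajectories. Similar questions arise for infinite systems of classical particles \cite{FD,CMP,CMS} and for the Vlasov equation with infinite mass \cite{CCMP,CCM}. From these works we take two ideas. One is to estimate the energy in a ball whose radius is the maximal displacement. The other is to average the field along a fast trajectory, treating slow and fast sources separately; this also appears in \cite{Pf}. As far as we know, these works need a nonnegative or superstable interaction. We assume only stability, so the potential energy gives no control of the density.

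Here is the mechanism. If all speeds are at most $P$, the kinetic energy in a ball of radius $P$ is $O(P^3)$. The Pauli principle then bounds the force by $P^{9/5}$, which is too large to exclude blow-up. However, a fast particle can only meet a large field along its whole path if a large amount of kinetic energy crosses a space-time hypersurface containing that path. We bound this flux with an energy identity in which every particle is stopped at its own time. The identity resembles the conservation laws of action-at-a-distance mechanics \cite{WF}. It shows that $P$ grows at most exponentially.

The improved rate has a separate origin. We use the Gronwall argument of \cite{BPS,FPS1}, but we estimate the pair-creation term by Hilbert--Schmidt norms and by the local density of excitations.

Section \ref{sec:main} states the results, and Section \ref{sec:fock} collects the Fock space estimates. Section \ref{sec:proof} deduces the main theorem from two results on the Hartree equation, which are proved in Sections \ref{sec:prop} and \ref{sec:conc}. Appendix \ref{app:ex} constructs admissible initial data, and Appendix \ref{app:opt} proves the lower bound.

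\section{Main Result}\label{sec:main}

Throughout, $0<\veps\le1$ and $p=-i\veps\nabla$. We write $\jp{x}=(1+|x|^2)^{1/2}$, $F_z=F(\cdot-z)$ and $F(x)=\int\hat F(k)e^{ik\cdot x}dk$. The potential $V\in L^1(\R^3)$ is real and even, and
\begin{equation}\label{eq:V}
\int(1+|k|^7)\,|\partial^\beta\hat V(k)|\,dk<\infty\qquad\text{for }|\beta|\le8.
\end{equation}
This is the weakest case, $n=1$, of the condition on $V$ in \cite{FPS1}. It implies
\begin{equation}\label{eq:Vdecay}
|\partial^\beta V(x)|\le C\jp{x}^{-8}\qquad\text{for }|\beta|\le7.
\end{equation}
We call $V$ \emph{stable} if
\begin{equation}\label{eq:stable}
\iint V(x-x')\,d\lambda(x)\,d\lambda(x')\ge0\qquad\text{for every finite positive measure }\lambda.
\end{equation}
For bounded continuous potentials this is the usual stability condition of statistical mechanics \cite{Ru}. It holds if $V=V_1+V_2$ with $V_1\ge0$ and $\hat V_2\ge0$. If it fails, the ground state energy per particle of \eqref{eq:H} tends to $-\infty$ as $N\to\infty$ at fixed $\veps$.

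For $z\in\R^3$ let $Q_z=z+[0,1)^3$. Let $\one_z(\tau)$ be the spectral projection onto $Q_z$ of the freely evolved position $x(\tau)=x+2\tau p$. We define local trace norms by
\[
\|O\|_{(\tau)}=\sup_{z\in\R^3}\|\one_z(\tau)O\|_{\tr}.
\]
For $\zeta=(k,\eta)\in\R^6$ we set
\[
W_\zeta=e^{i(k\cdot x+\eta\cdot p)},\qquad\cD_\zeta\omega=W_\zeta\omega W_\zeta^*-\omega.
\]
Conjugation with $W_\zeta$ is a phase space translation of length $\veps|\zeta|$. Finally, we fix $\chi\in C_c^\infty(\R^3)$ with $\chi(x)=1$ for $|x|\le3$.

\begin{assumption}[Initial Datum]\label{ass}
Let $T,A>0$ and $m>3$. We consider the following conditions on a rank-$N$ orthogonal projection $\omega$.
\begin{itemize}
\item[(i)] Local semiclassical structure: for $|\zeta|\le1$ and $0\le\tau\le T$,
\[
\|\cD_\zeta\omega\|_{(\tau)}\le A\veps^{-2},\qquad\|\cD_\zeta\omega\|_{\HS}^2\le A\veps N.
\]
\item[(ii)] Local momentum moment: $\sup_z\|\jp{p}^{m/2}\chi_z\,\omega\|_{\HS}^2\le A\veps^{-3}$.
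\end{itemize}
\end{assumption}

Condition (i) is implied by the two commutator bounds in \cite[Assumption 2.1]{FPS1} with $T_1=T$, for a domain of volume $|\Lambda|=\veps^3N\ge1$. To see this, note that
\begin{equation}\label{eq:Dcomm}
\cD_{(k,0)}\omega=[e^{ik\cdot x},\omega]e^{-ik\cdot x},\qquad\cD_\zeta\omega=i\int_0^1W_{s\zeta}[k\cdot x+\eta\cdot p,\omega]W_{s\zeta}^*\,ds.
\end{equation}
The first identity handles $\zeta=(k,0)$ and the second handles $\zeta=(0,\eta)$. The two cases are combined by \eqref{eq:cocycle} below. The Hilbert--Schmidt bound follows from $\|\cD_\zeta\omega\|_{\HS}^2\le\int\|\one_z(0)\cD_\zeta\omega\|_{\tr}\,dz$ and the decay away from $\Lambda$ assumed in \cite{FPS1}. Appendix \ref{app:ex} gives projections of arbitrarily large volume that satisfy (i) and (ii) for all $T$ and $m$.

The local density of the Hartree solution is measured by
\[
M(t)=\sup_{z\in\R^3}\int_{Q_z}\rho_t(x)\,dx.
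\]

\begin{theorem}[Main Result]\label{thm:main}
Let $T>0$ be arbitrary. Let $V$ satisfy \eqref{eq:V}, and let $\omega$ satisfy Assumption \ref{ass}(i). Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $V$ is stable and $\omega$ satisfies Assumption \ref{ass}(ii);
\item[(b)] $M(t)\le A$ for $0\le t\le T$.
\end{itemize}
Then there is a constant $C$, depending only on $V,T,A,m$, such that for every normalized $\psi\in L^2_{\rm a}(\R^{3N})$ and all $t\in[0,T]$,
\begin{equation}\label{eq:main}
\alpha(t)\le C\big(\alpha(0)+\veps^3N\big).
\end{equation}
In particular, if $\|\gamma_0-\omega\|_{\tr}\le A\veps^\delta N$ for some $\delta>0$, then
\begin{equation}\label{eq:norms}
\frac{\|\gamma_t-\omega_t\|_{\HS}}{N^{1/2}}+\frac{\|\gamma_t-\omega_t\|_{\tr}}{N}\le C\max\{\veps^{3/2},\veps^{\delta/2}\}.
\end{equation}
\end{theorem}

\begin{proposition}[Optimality]\label{prp:opt}
Let $V$ satisfy \eqref{eq:V} and $\partial_1^2V(0)\ne0$. (The latter holds, for example, if $\hat V\ge0$ and $V\not\equiv0$.) There are $A,T,c>0$ with the following property. For all small $\veps$ and every integer $J\ge1$ there is a projection $\omega$ that satisfies Assumption \ref{ass} with $m=4$ and has $cJ\le\veps^3N\le J$, and whose Slater determinant $\psi$ gives
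\[
\alpha(0)=0,\qquad\alpha(T)\ge c\,\veps^3N.
\]
\end{proposition}

\begin{remark}
\begin{itemize}
\item[(i)] Under the hypotheses of \cite{FPS1}, $M(t)$ is bounded for short times \cite[Proposition 5.2]{FPS1}. Case (b) therefore improves the rate in \cite[Theorem 2.2]{FPS1} from $\veps^{1/2}$ to $\veps^{3/2}$ with no additional hypothesis.
\item[(ii)] A moment of order three does not prevent focusing, even for free classical motion. Place mass $|y|^{-3}$ with velocity $-y/T$ in each cube $Q_y$, $y\in\mathbb Z^3\setminus\{0\}$. Then infinite mass reaches $Q_0$ at time $T$.
\item[(iii)] We do not know whether \eqref{eq:main} holds for all times when $V$ is unstable. Proposition \ref{prp:opt} concerns $\alpha(t)$, and its examples consist of widely separated clusters. We do not claim that the exponent $3/2$ in \eqref{eq:norms} is optimal for exact Slater initial data.
\end{itemize}
\end{remark}

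\section{Fock Space Representation}\label{sec:fock}

We regard $L^2_{\rm a}(\R^{3N})$ as a sector of the fermionic Fock space. The annihilation and creation operators are $a(f)$ and $a^*(f)$, and $d\Gamma(O)$ is the second quantization of $O$. We use the standard facts
\[
\|a(f)\|=\|f\|_2,\qquad\|d\Gamma(O)\|\le\|O\|_{\tr},\qquad[d\Gamma(O),d\Gamma(O')]=d\Gamma([O,O']).
\]

Let $\omega$ be a rank-$N$ orthogonal projection and $q=1-\omega$. The operators
\[
c_x=a(q(\cdot\,;x)),\qquad d_x=a^*(\omega(\cdot\,;x))
\]
annihilate a particle outside the determinant and a hole inside it. They all anticommute with each other. For a normalized $N$-particle vector $\psi$ with reduced density matrix $\gamma$, the density of excitations is
\[
n_\psi(x)=\|c_x\psi\|^2+\|d_x\psi\|^2,\qquad\int n_\psi=\tr\,\gamma q+\tr\,(1-\gamma)\omega=2\,\tr\,\gamma q.
\]
For a bounded real function $F$ we decompose
\[
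\JJ(F):=d\Gamma(F)-\tr\,F\omega=\DD(F)+\bb(F)+\bb(F)^*,
\]
where
\begin{align*}
\bb(F)&=d\Gamma(\omega Fq)=\int F(x)\,d_xc_x\,dx,\\
\DD(F)&=d\Gamma(qFq+\omega F\omega)-\tr\,F\omega=\int F(x)\,(c_x^*c_x-d_x^*d_x)\,dx.
\end{align*}
The operator $\DD(F)$ commutes with $d\Gamma(q)$, while $\bb(F)$ lowers $d\Gamma(q)$ by one.

\begin{lemma}\label{lem:fock}
For bounded real functions $F,G$ and a Hilbert--Schmidt operator $K$,
\begin{align}
\|d\Gamma(\omega KGq)\psi\|,\ \|d\Gamma(\omega GKq)\psi\|&\le\|K\|_{\HS}\Big(\int G^2n_\psi\Big)^{1/2},\label{eq:f1}\\
|\langle\psi,\DD(F)\bb(G)\psi\rangle|&\le\|[G,\omega]\|_{\tr}\int|F|\,n_\psi,\label{eq:f2}\\
\|\bb(F)^*\psi\|^2&\le\|\bb(F)\psi\|^2+\|[F,\omega]\|_{\HS}^2.\label{eq:f3}
\end{align}
\end{lemma}

\begin{proof}
We have
\[
d\Gamma(\omega KGq)=\int G(x)\,a^*(\omega K(\cdot\,;x))\,c_x\,dx,\qquad d\Gamma(\omega GKq)=-\int G(x)\,a(qK^*(\cdot\,;x))\,d_x\,dx.
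\]
The Cauchy--Schwarz inequality gives \eqref{eq:f1}. Since $\bb(G)$ commutes with $c_x$ and $d_x$,
\[
\langle\psi,\DD(F)\bb(G)\psi\rangle=\int F(x)\big(\langle c_x\psi,\bb(G)c_x\psi\rangle-\langle d_x\psi,\bb(G)d_x\psi\rangle\big)dx.
\]
Together with $\|\bb(G)\|\le\|\omega Gq\|_{\tr}\le\|[G,\omega]\|_{\tr}$, this gives \eqref{eq:f2}. Finally,
\[
[\bb(F),\bb(F)^*]=d\Gamma(\omega FqF\omega)-d\Gamma(qF\omega Fq)\le\|qF\omega\|_{\HS}^2,
\]
which proves \eqref{eq:f3}.
\end{proof}

\section{Proof of the Main Result}\label{sec:proof}

We need two results on the Hartree equation. They are proved in Sections \ref{sec:prop} and \ref{sec:conc}, respectively.

\begin{theorem}[Propagation of the Semiclassical Structure]\label{thm:prop}
Assume \eqref{eq:V}, Assumption \ref{ass}(i), and $M(t)\le M_*$ on $[0,T]$. Then, for $t\in[0,T]$ and $|k|\le1$,
\begin{equation}\label{eq:S}
\|[e^{ik\cdot x},\omega_t]\|_{(0)}\le C\veps^{-2},\qquad\|[e^{ik\cdot x},\omega_t]\|_{\HS}^2\le C\veps N,
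\end{equation}
where $C$ depends only on $V,T,A,M_*$.
\end{theorem}

\begin{theorem}[No Concentration for All Times]\label{thm:conc}
Let $V$ be stable and satisfy \eqref{eq:V}. For all $T,A>0$ and $m>3$ there are $M_*,\veps_0>0$ with the following property. If $\veps\le\veps_0$ and $\omega$ satisfies Assumption \ref{ass}, then $M(t)\le M_*$ on $[0,T]$, whatever the value of $N$.
\end{theorem}

\subsection{Growth of the Number of Excitations}

Let $w(x)=\jp{x}^{-4}$. Let $\mathcal A$ be the algebra of real functions $F$ with $\int(1+|k|)|\hat F(k)|\,dk<\infty$. It contains $w$, and its elements are bounded and have bounded gradients.

\begin{lemma}\label{lem:comm}
Assume \eqref{eq:S}. If $|G|+|\nabla G|\le Cw$, then
\begin{equation}\label{eq:c1}
\sup_z\|[G_z,\omega_t]\|_{\HS}^2\le C\veps^{-2},\qquad\int\|[G_z,\omega_t]\|_{\HS}^2\,dz\le C\veps N.
\end{equation}
If $G\in w^2\mathcal A$, then also $\sup_z\|[G_z,\omega_t]\|_{\tr}\le C\veps^{-2}$.
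\end{lemma}

\begin{proof}
Since $\int\one_y(0)\,dy=1$, we have $\|w_zO\|_{\tr}\le C\|O\|_{(0)}$. Moreover,
\[
|G(x)-G(x')|^2\le C\big(w(x)^2+w(x')^2\big)\int_{|k|\le1}|e^{ik\cdot x}-e^{ik\cdot x'}|^2\,dk.
\]
Multiplying by $|\omega_t(x;x')|^2$ and integrating, we find
\[
\|[G_z,\omega_t]\|_{\HS}^2\le C\int_{|k|\le1}\|w_z[e^{ik\cdot x},\omega_t]\|_{\HS}^2\,dk.
\]
The first bound in \eqref{eq:c1} follows from $\|O\|_{\HS}^2\le\|O\|\,\|O\|_{\tr}$. The second follows by integrating over $z$.

By the Leibniz rule, $\|[e^{ik\cdot x},\omega_t]\|_{(0)}\le C(1+|k|)\veps^{-2}$ for all $k$. Hence $\|w_z[F_z,\omega_t]\|_{\tr}\le C\veps^{-2}$ for $F\in\mathcal A$. The last claim now follows from
\[
[w^2F,\omega_t]=w[wF,\omega_t]+[w,\omega_t]\,wF.\qedhere
\]
\end{proof}

\begin{proposition}\label{prp:fluct}
Assume \eqref{eq:V} and \eqref{eq:S}. Then $|\dot\alpha(t)|\le C(\alpha(t)+\veps^3N)$ on $[0,T]$.
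\end{proposition}

\begin{proof}
As in \cite{FPS1}, we write $V=f*g$, where $f$ is the Green function of $(1-\Delta)^3$ and $g=(1-\Delta)^3V$. Both functions are even, and \eqref{eq:V} gives $f,g\in w^2\mathcal A$. We use the notation of Section \ref{sec:fock} for $\omega_t$ and $\psi_t$, and we omit the time. On the $N$-particle sector,
\begin{equation}\label{eq:L}
H_N=d\Gamma(p^2+\Phi)+\frac{\veps^3}{2}\cL+\text{const},\qquad\cL=\int\JJ(f_z)\JJ(g_z)\,dz,
\end{equation}
where the constant is a real number depending on time. The operator $\cL$ is bounded and self-adjoint on this sector. By the Hartree equation, $\dot\alpha=\frac{i\veps^2}{2}\langle\psi,[\cL,d\Gamma(q)]\psi\rangle$. The parts of $\cL$ that lower $d\Gamma(q)$ by one and by two are
\[
\cL_1=\int\big(\DD(f_z)\bb(g_z)+\bb(f_z)\DD(g_z)\big)dz,\qquad\cL_2=\int\bb(f_z)\bb(g_z)\,dz.
\]
The raising parts are their adjoints. Therefore
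\begin{equation}\label{eq:dalpha}
|\dot\alpha|\le\veps^2|\langle\psi,\cL_1\psi\rangle|+2\veps^2|\langle\psi,\cL_2\psi\rangle|.
\end{equation}

\smallskip\noindent\underline{The term $\cL_2$.}
Write $f=wG$ with $G\in w\mathcal A$. Inserting $1=q+\omega$ between the two factors gives
\[
\omega fq=(\omega wq)Gq+\omega w(\omega Gq).
\]
We apply \eqref{eq:f1} to both terms and use the first bound in \eqref{eq:c1}. This yields
\begin{equation}\label{eq:bsum}
\int\|\bb(f_z)\psi\|^2dz\le C\veps^{-2}\iint\big(G_z^2+w_z^2\big)n_\psi\,dx\,dz\le C\veps^{-2}\alpha.
\end{equation}
The same holds for $g$. By \eqref{eq:f3} and the second bound in \eqref{eq:c1},
\[
|\langle\psi,\cL_2\psi\rangle|\le\int\|\bb(f_z)^*\psi\|\,\|\bb(g_z)\psi\|\,dz\le C(\veps^{-2}\alpha+\veps N).
\]

\smallskip\noindent\underline{The term $\cL_1$.}
We have
\[
\bb(f_z)\DD(g_z)=\DD(g_z)\bb(f_z)+d\Gamma\big((\omega f_zq)g_zq-\omega g_z(\omega f_zq)\big).
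\]
By \eqref{eq:f2} and Lemma \ref{lem:comm}, the two products of the form $\DD\bb$ contribute at most $C\veps^{-2}\alpha$. By \eqref{eq:f1} and \eqref{eq:c1}, the remaining term contributes at most
\[
2\Big(\int\|[f_z,\omega]\|_{\HS}^2\,dz\Big)^{1/2}\Big(\iint g_z^2\,n_\psi\,dx\,dz\Big)^{1/2}\le C(\veps N+\alpha).
\]
Inserting these bounds in \eqref{eq:dalpha} proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

In case (b), the bound \eqref{eq:main} follows from Theorem \ref{thm:prop}, Proposition \ref{prp:fluct} and Gronwall's lemma. In case (a) with $\veps\le\veps_0$, Theorem \ref{thm:conc} reduces the claim to case (b). For $\veps>\veps_0$ we simply use $\alpha(t)\le N\le\veps_0^{-3}\veps^3N$.

To obtain \eqref{eq:norms}, note first that $\alpha(0)\le\|\gamma_0-\omega\|_{\tr}$. Since $0\le\gamma_t\le1$, we have $\|\gamma_t-\omega_t\|_{\HS}^2\le2\alpha(t)$. Finally, with $q_t=1-\omega_t$,
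\[
\gamma_t-\omega_t=q_t\gamma_tq_t-\omega_t(1-\gamma_t)\omega_t+q_t\gamma_t\omega_t+\omega_t\gamma_tq_t,
\]
so that $\|\gamma_t-\omega_t\|_{\tr}\le2\alpha(t)+2\sqrt{N\alpha(t)}\le4\sqrt{N\alpha(t)}$.\qed

\section{Propagation of the Semiclassical Structure}\label{sec:prop}

The argument in this section is a version of the one in \cite[Section 5]{FPS1}, adapted to our norms. By \eqref{eq:Vdecay}, a bound on $M(t)$ gives a bound on $\|\Phi_t\|_{C^6}$, where $\|\cdot\|_{C^j}$ is the supremum of all derivatives up to order $j$.

\subsection{Evolution of the Localization Operators}

\begin{lemma}\label{lem:off}
Let $U(t,s)$ be the propagator of $i\veps\partial_t=p^2+\Phi_t$, for any real potential with $\|\Phi_t\|_{C^6}\le B$. For $0\le s\le t\le T$ and $0\le\tau\le T$,
\begin{align}
\|\one_z(\tau)U(t,s)\one_{z'}(\tau+t-s)\|&\le C\jp{z-z'}^{-4},\label{eq:off1}\\
\|\one_z(\tau)F(x)\one_{z'}(\tau)\|&\le C\|F\|_{C^4}\jp{z-z'}^{-4},\label{eq:off2}
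\end{align}
where $C$ depends only on $B$ and $T$. Consequently,
\begin{equation}\label{eq:off3}
\|U(t,s)O\|_{(\tau)}\le C\|O\|_{(\tau+t-s)},\qquad\|F(x)O\|_{(\tau)}\le C\|F\|_{C^4}\|O\|_{(\tau)}.
\end{equation}
\end{lemma}

\begin{proof}
On operators of the form $\one_z(u)O\one_{z'}(u)$, the commutator with $x_j(u)$ equals multiplication by $z_j-z_j'$ plus a map of norm at most one. Hence, for $|z_j-z_j'|\ge2$,
\begin{equation}\label{eq:ad}
\|\one_z(u)O\one_{z'}(u)\|\le(|z_j-z_j'|-1)^{-4}\,\|\mathrm{ad}^4_{x_j(u)}O\|.
\end{equation}
The fourfold commutator is the fourth derivative at $\xi=0$ of $O(\xi)=e^{i\xi x_j(u)}Oe^{-i\xi x_j(u)}$. To compute it we use
\[
e^{i\xi x_j(u)}x(u')e^{-i\xi x_j(u)}=x(u')+2\veps\xi(u-u')e_j.
\]
Taking $O=F(x)$ and $u=\tau$ gives \eqref{eq:off2}.

For \eqref{eq:off1}, take $u=\tau+t-s$ and $O=e^{i(t-s)p^2/\veps}U(t,s)$. The left side of \eqref{eq:off1} then equals the left side of \eqref{eq:ad}. The operator $O(\xi)$ is the propagator, from $t'=s$ to $t'=t$, with generator
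\[
\veps^{-1}\Phi_{t'}\big(x(t'-s)+2\veps\xi(u-t'+s)e_j\big).
\]
Every $\xi$-derivative of this generator produces a factor $\veps$. Its derivatives of order one to four are therefore bounded uniformly in $\veps$. By Duhamel's formula, so are those of $O(\xi)$. This proves \eqref{eq:off1}. Inserting $1=\int\one_{z'}(u)\,dz'$ gives \eqref{eq:off3}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:prop}}

Conjugation with $W_\zeta$ shifts $x(\tau)$ by a constant, so it preserves $\|\cdot\|_{(\tau)}$. Moreover,
\begin{equation}\label{eq:cocycle}
\cD_{\zeta+\zeta'}\omega=W_\zeta(\cD_{\zeta'}\omega)W_\zeta^*+\cD_\zeta\omega.
\end{equation}
Define
\[
\beta(t)=\sup\big\{\|\cD_\zeta\omega_t\|_{(\tau)}:|\zeta|\le1,\ 0\le\tau\le T-t\big\}\le2N.
\]
By \eqref{eq:cocycle},
\begin{equation}\label{eq:subadd}
\|\cD_\zeta\omega_t\|_{(\tau)}\le(1+|\zeta|)\beta(t)\qquad\text{for all }\zeta\in\R^6,\ \ 0\le\tau\le T-t.
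\end{equation}

\smallskip\noindent\underline{Commutators with non-decaying functions.}
Fix a real $\theta\in C_c^\infty(\R^3)$ with $\int\theta^2=1$. For $G\in C^5$ we have $G=\int\theta_y\cdot\theta_yG\,dy$, and hence
\[
[G,\omega_t]=\int\big(\theta_y[\theta_yG,\omega_t]+[\theta_y,\omega_t]\theta_yG\big)dy.
\]
Expanding the functions inside the commutators in Fourier modes, we get
\[
[G,\omega_t]=\int\big(F_k(x)[e^{ik\cdot x},\omega_t]+[e^{ik\cdot x},\omega_t]\tilde F_k(x)\big)dk,
\]
where $F_k=\int\widehat{\theta_yG}(k)\,\theta_y\,dy$ and $\tilde F_k=G\int\widehat{\theta_y}(k)\,\theta_y\,dy$. These functions satisfy
\[
\|F_k\|_{C^4}+\|\tilde F_k\|_\infty\le C\|G\|_{C^5}\jp{k}^{-5}.
\]
Therefore \eqref{eq:off3} and \eqref{eq:subadd} give
\begin{equation}\label{eq:Gcomm}
\|[G,\omega_t]\|_{(\tau)}\le C\|G\|_{C^5}\,\beta(t)\qquad\text{for }0\le\tau\le T-t.
\end{equation}

\smallskip\noindent\underline{The Gronwall estimate.}
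Fix $t$ and $\zeta=(k,\eta)$ with $|\zeta|\le1$. Set $\eta(s)=\eta+2(t-s)k$ and $\zeta(s)=(k,\eta(s))$. Then $W_{\zeta(s)}$ solves the free equation $i\veps\partial_sW=[p^2,W]$. It follows that $W_{\zeta(s)}\omega_sW_{\zeta(s)}^*$ evolves with the shifted potential $\Phi_s(\cdot+\veps\eta(s))$. Let $U'$ be the propagator for this potential, and set
\[
G_s=\veps^{-1}\big(\Phi_s(\cdot+\veps\eta(s))-\Phi_s\big),\qquad\|G_s\|_{C^5}\le C.
\]
Duhamel's formula reads
\[
\cD_\zeta\omega_t=U'(t,0)\,(\cD_{\zeta(0)}\omega)\,U'(t,0)^*-i\int_0^tU'(t,s)[G_s,\omega_s]U'(t,s)^*\,ds.
\]
By \eqref{eq:off3}, \eqref{eq:subadd} and \eqref{eq:Gcomm}, we obtain $\beta(t)\le C\beta(0)+C\int_0^t\beta(s)\,ds$. Thus $\beta(t)\le C\veps^{-2}$.

The same argument applies with $\|\cdot\|_{\HS}$ in place of $\|\cdot\|_{(\tau)}$, since the analogue of \eqref{eq:off3} is then trivial. It gives $\|\cD_\zeta\omega_t\|_{\HS}^2\le C\veps N$ for $|\zeta|\le1$. Taking $\zeta=(k,0)$ proves \eqref{eq:S}.\qed

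\section{Absence of Concentration}\label{sec:conc}

The first two subsections are purely classical. Particles are labelled by their initial data $a=(y_a,v_a)\in\R^6$. We fix a finite positive measure $\nu$ on $\R^6$ with Lebesgue density at most one and with
\begin{equation}\label{eq:nu}
\sup_z\int_{y_a\in Q_z}(1+|v_a|^2)\,d\nu(a)\le A'.
\end{equation}
For a ball $B\subset\R^3$, the symbol $\int_B$ denotes integration over the labels with $y_a\in B$. In these two subsections, constants $C$ depend only on $V$, $A'$ and $T$.

\begin{proposition}[Bound on the Velocities]\label{prp:class}
Let $V$ be stable and satisfy \eqref{eq:Vdecay}. There are $\kappa,P_*\ge2$, depending only on $V,A',T$, with the following property. Let $t_*\le T$, and let $E_t(x)$ be a bounded continuous vector field on $[0,t_*]\times\R^3$ that is uniformly Lipschitz in $x$. Let $X_a$ solve $\ddot X_a=E_t(X_a)$ with initial data $a$, and suppose that
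\begin{equation}\label{eq:force}
|E_t+\nabla\phi_t|\le1,\qquad\text{where}\quad\phi_t(x)=2\int V(x-X_b(t))\,d\nu(b).
\end{equation}
If $P_0\ge P_*$ and $\nu$ is supported in $\{|v_a|\le P_0/2\}$, then
\[
|\dot X_a(t)|\le P_0e^{\kappa t}\qquad\text{for }0\le t\le t_*\text{ and every }a\in\R^6\text{ with }|v_a|\le P_0/2.
\]
\end{proposition}

\subsection{Kinetic Energy on Hypersurfaces}

Let $Y_a:[0,t_1]\to\R^3$ be continuous, piecewise $C^1$ paths with initial data $a$, and put
\[
\phi^Y_t(x)=2\int V(x-Y_b(t))\,d\nu(b).
\]
Let $c$ be a positive, bounded, piecewise continuous function with $|\dot Y_a(t)|\le c(t)/2$ for $\nu$-almost every $a$. Set $r(t)=\int_0^tc(s)\,ds$.

A $1$-Lipschitz function $\sigma:\R^3\to\R$ defines the hypersurface $\{r(t)=\sigma(x)\}$. The function
\[
d_a(t)=r(t)-\sigma(Y_a(t))
\]
satisfies $\dot d_a\ge c/2$, so each path crosses the hypersurface at most once. Let $\tau_a$ be the zero of $d_a$. If there is none, we set $\tau_a=0$ when $d_a>0$ and $\tau_a=t_1$ when $d_a<0$.

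\begin{lemma}\label{lem:flux}
Let $V$ be stable and satisfy \eqref{eq:Vdecay}. There is $\eta_0>0$, depending only on $V$, such that the following holds. Suppose that, for $t\in[0,t_1]$,
\begin{gather}
\sup_x\int\jp{x-Y_b(t)}^{-4}\,d\nu(b)\le\eta_0\,c(t)^2,\label{eq:h1}\\
\tfrac12|\dot Y_a(t)|^2\le\tfrac12|v_a|^2-\int_0^t\nabla\phi^Y_s(Y_a(s))\cdot\dot Y_a(s)\,ds+g_a.\label{eq:h2}
\end{gather}
Let $R\ge\max\{1,r(t_1)\}$. Assume that $g_a\ge0$ and that $\int_Bg_a\,d\nu\le D$ for all balls $B$ of radius $R$. Then, for every such ball and every $1$-Lipschitz function $\sigma$,
\begin{equation}\label{eq:flux}
\int_B|\dot Y_a(\tau_a)|^2\,d\nu+\int_B\int_0^{t_1}\frac{c(t)\,|\dot Y_a(t)|^2}{\jp{d_a(t)}^2}\,dt\,d\nu\le C(R^3+D).
\end{equation}
\end{lemma}

\begin{proof}
Let $\cK<\infty$ be the supremum of the first term in \eqref{eq:flux} over all $B$ and $\sigma$. In the second term we substitute $\lambda=d_a(t)$. The time at which $d_a=\lambda$ is the crossing time for $\sigma+\lambda$. Hence
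\begin{equation}\label{eq:second}
\int_B\int_0^{t_1}\frac{c(t)\,|\dot Y_a(t)|^2}{\jp{d_a(t)}^2}\,dt\,d\nu\le2\int_\R\jp{\lambda}^{-2}\cK\,d\lambda=2\pi\cK.
\end{equation}
It therefore suffices to bound $\cK$.

Fix $\sigma$ and a ball $B$ with center $z$. No path moves farther than $R/2$. Replacing $\sigma$ by $\min\{\sigma,3R-|x-z|\}$ therefore leaves $\tau_a$ unchanged for $y_a\in B$. After this replacement, $\tau_a=0$ outside the set $S=\{a:|y_a-z|<3R\}$. By \eqref{eq:nu}, $\int_S(1+|v_a|^2)\,d\nu\le CR^3$.

\smallskip\noindent\underline{The energy identity.}
Put $u_{ab}(s,t)=2V(Y_a(s)-Y_b(t))$. We evaluate \eqref{eq:h2} at $t=\tau_a$ and integrate over $S$. Since $V$ is even, we can symmetrize in $a$ and $b$ to get
\begin{equation}\label{eq:en}
\int_S|\dot Y_a(\tau_a)|^2\,d\nu\le C(R^3+D)-\iint I_{ab}\,d\nu(a)\,d\nu(b),
\end{equation}
where
\[
I_{ab}=I_{ba}=\int_0^{\tau_a}\partial_1u_{ab}(s,s)\,ds+\int_0^{\tau_b}\partial_2u_{ab}(t,t)\,dt.
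\]
For $\tau_a\le\tau_b$ we have
\begin{align}
I_{ab}&=u_{ab}(\tau_a,\tau_a)-u_{ab}(0,0)+\int_{\tau_a}^{\tau_b}\partial_2u_{ab}(t,t)\,dt\nonumber\\
&=u_{ab}(\tau_a,\tau_b)-u_{ab}(0,0)+\iint_{\tau_a<s<t<\tau_b}\partial_1\partial_2u_{ab}(s,t)\,ds\,dt.\label{eq:Iab}
\end{align}

The difference $u_{ab}(\tau_a,\tau_b)-u_{ab}(0,0)$ is symmetric in $a,b$, and it vanishes on $S^c\times S^c$. The integral of $u_{ab}(\tau_a,\tau_b)$ over $S\times S$ is nonnegative, by \eqref{eq:stable} applied to the image of $\nu|_S$ under $a\mapsto Y_a(\tau_a)$. In each remaining term, one label lies in $S$ and the other particle is at its initial position. By \eqref{eq:nu}, these terms are bounded by $C\nu(S)$. Thus
\begin{equation}\label{eq:pot}
\iint\big(u_{ab}(\tau_a,\tau_b)-u_{ab}(0,0)\big)\,d\nu(a)\,d\nu(b)\ge-CR^3.
\end{equation}

\smallskip\noindent\underline{The remainder.}
In the last term of \eqref{eq:Iab} we have $\tau_b>0$, so $b\in S$. With $\ell=|Y_a(s)-Y_b(t)|$,
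\[
|\partial_1\partial_2u_{ab}(s,t)|\le C\jp{\ell}^{-8}\,|\dot Y_a(s)|\,|\dot Y_b(t)|.
\]
If $|y_a-z|>6R$, then $\ell\ge|y_a-z|/3$. Since all paths have length at most $R/2$, such pairs contribute at most $C\nu(S)R^2R^{-5}\le C$.

Now let $|y_a-z|\le6R$. For $\tau_a<s<t<\tau_b$ we have $d_a(s)\ge0\ge d_b(t)$, and therefore
\[
|d_a(s)|+|d_b(t)|+|r(t)-r(s)|=\sigma(Y_b(t))-\sigma(Y_a(s))\le\ell.
\]
Combining this with the arithmetic-geometric mean inequality, we find
\[
|\partial_1\partial_2u_{ab}(s,t)|\le\frac{C\,c(s)c(t)}{\jp{r(t)-r(s)}^2\jp{\ell}^4}\bigg(\frac{|\dot Y_a(s)|^2}{\jp{d_a(s)}^2c(t)^2}+\frac{|\dot Y_b(t)|^2}{\jp{d_b(t)}^2c(s)^2}\bigg).
\]
In the first term we integrate over $b$ using \eqref{eq:h1}, then over $t$ using $\int c(t)\jp{r(t)-r(s)}^{-2}dt\le\pi$, and finally over $(a,s)$ using \eqref{eq:second}. The second term is treated symmetrically. The result is at most $C_V\eta_0\cK$, with $C_V$ depending only on $V$.

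Inserting these estimates and \eqref{eq:pot} in \eqref{eq:en}, and taking the supremum over $B$ and $\sigma$, we obtain $\cK\le C(R^3+D)+2C_V\eta_0\cK$. The choice $\eta_0=1/(4C_V)$ completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prp:class}}

We first choose $\kappa$ large, and then $P_*\ge\kappa$ large depending on $\kappa$. The constants $C$ depend on neither $\kappa$ nor $P_0$. Set
\[
P(t)=P_0e^{\kappa t},\qquad R(t)=\frac{2P(t)}{\kappa},\qquad K(t)=\sup_B\int_B|\dot X_a(t)|^2\,d\nu,
\]
where $B$ ranges over balls of radius $R(t)$. We consider only labels with $|v_a|\le P_0/2$. Suppose that, on an interval $[0,t']$,
\begin{equation}\label{eq:boot}
\sup_a|\dot X_a(t)|\le P(t),\qquad K(t)\le P(t)^3.
\end{equation}
We will show that these bounds then hold with the additional factors $3/4$ and $1/2$, respectively. The improved bounds hold at $t=0$ by \eqref{eq:nu}, and both left sides are continuous in $t$. So this proves the proposition.

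Under \eqref{eq:boot} we have $|X_b(s)-y_b|\le R(t)/2$ for $s\le t$. This gives the following summation rule. For $R=R(t)$, $s\le t$, $|x'-x|\le2R$ and $h_b\ge0$,
\begin{equation}\label{eq:sum}
\jp{x'-X_b(s)}^{-4}\le C\Big\langle\frac{x-y_b}{R}\Big\rangle^{-4},\qquad\int\Big\langle\frac{x-y_b}{R}\Big\rangle^{-4}h_b\,d\nu\le C\sup_B\int_Bh_b\,d\nu.
\end{equation}

\smallskip\noindent\underline{Step 1: Pointwise bounds.}
For a set $S$ of labels and $n\in\{4,8\}$, let
\[
I_j=\int_S\jp{x-X_b(t)}^{-n}|\dot X_b(t)|^j\,d\nu(b).
\]
The flow preserves Lebesgue measure, so the image of $\nu$ at time $t$ has density at most one. Splitting the integral at speed $\lambda$ gives $I_j\le C\lambda^{3+j}+\lambda^{j-2}I_2$ for $j=0,1$. Optimizing over $\lambda$,
\begin{equation}\label{eq:pauli}
I_0\le CI_2^{3/5},\qquad I_1\le CI_2^{4/5}.
\end{equation}
By \eqref{eq:boot} and \eqref{eq:sum}, $I_2\le CP(t)^3$. Hence
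\begin{equation}\label{eq:point}
I_0+|\phi_t|+|\nabla\phi_t|\le CP(t)^{9/5},\qquad I_1+|\partial_t\phi_t|\le CP(t)^{12/5}.
\end{equation}

\smallskip\noindent\underline{Step 2: The kinetic energy.}
We apply Lemma \ref{lem:flux} on $[0,t]$, with $Y_a=X_a$, $c(s)=2P(s)$ and $R=R(t)$. Condition \eqref{eq:h1} follows from \eqref{eq:point} if $P_*$ is large. By \eqref{eq:force}, condition \eqref{eq:h2} holds with $g_a=\int_0^t|\dot X_a(s)|\,ds$.

For $s\le t$, a ball $B$ of radius $R(t)$ is covered by $C(P(t)/P(s))^3$ balls of radius $R(s)$. Thus $\int_B|\dot X_a(s)|^2d\nu\le CP(t)^3$. Since $\nu(\{y_a\in B\})\le CR(t)^3$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:D}
\int_Bg_a\,d\nu\le CR(t)^{3/2}P(t)^{3/2}\le C\kappa^{-3/2}P(t)^3.
\end{equation}
The constant function $\sigma=r(t)$ has $\tau_a=t$. Therefore $K(t)\le C\kappa^{-3/2}P(t)^3\le P(t)^3/2$ for large $\kappa$.

\smallskip\noindent\underline{Step 3: A fast particle over a short time.}
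For each trajectory let $e_a(t)=\frac12|\dot X_a(t)|^2+\phi_t(X_a(t))$. By \eqref{eq:force},
\begin{equation}\label{eq:edot}
|\dot e_a|\le|(\partial_t\phi_t)(X_a)|+|\dot X_a|.
\end{equation}
Fix $t_0<t'$. Write $P=P(t_0)$, $\delta=P^{-1/2}$ and $\bar t=\min\{t_0+\delta,t'\}$. For large $P_*$ we have $P(t)\le2P$ on $[t_0,\bar t\,]$. We claim that
\begin{equation}\label{eq:claim}
|\dot X_a(t_0)|\ge P/2\quad\Longrightarrow\quad|e_a(t)-e_a(t_0)|\le C\delta P^2\quad\text{for }t\in[t_0,\bar t\,].
\end{equation}

Write $X=X_a$, and let $\mathbf n$ be the direction of $\dot X(t_0)$. Let $t_1\le\bar t$ be maximal such that $\mathbf n\cdot\dot X\ge P/4$ on $I=[t_0,t_1]$. Set $R=R(t_1)$; balls $B$ now have this radius.

Call a label $b$ \emph{slow} if $|\dot X_b(t_0)|\le P/20$, and \emph{fast} otherwise. By \eqref{eq:point} and \eqref{eq:edot}, the squared speed of any particle changes on $I$ by at most $C(P^{9/5}+\delta P^{12/5})\le CP^{19/10}$. Hence slow particles have speed at most $P/16$ throughout $I$. By \eqref{eq:boot} and Chebyshev's inequality,
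\begin{equation}\label{eq:fast}
\nu(\{b\text{ fast},\ y_b\in B\})\le CP.
\end{equation}

We now freeze the fast particles at time $t_0$. That is, we set $Y_b=X_b$ for slow $b$, and $Y_b(t)=X_b(\min\{t,t_0\})$ for fast $b$. We take
\[
c(t)=2P(t)\quad\text{on }[0,t_0],\qquad c(t)=P/8\quad\text{on }(t_0,t_1].
\]
Then $|\dot Y_b|\le c/2$ and $r(t_1)\le R$. Condition \eqref{eq:h1} again follows from \eqref{eq:point}. Condition \eqref{eq:h2} holds with
\[
g_b=\int_0^{t_1}|\dot X_b|\,dt+\int_I|\nabla(\phi_t-\phi_t^Y)(X_b)|\,|\dot X_b|\,dt.
\]
For a fast label this is because, after $t_0$, the left side of \eqref{eq:h2} is zero and the right side is constant.

The first part of $g_b$ is estimated by \eqref{eq:D}. For the second part, note that only fast labels $b'$ contribute to $\phi_t-\phi_t^Y$. Let $B$ have center $z$. For fixed $b'$ and $s\in\{t_0,t\}$, the bounds \eqref{eq:sum} and \eqref{eq:point} give
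\[
\int_B\jp{X_b(t)-X_{b'}(s)}^{-8}|\dot X_b(t)|\,d\nu(b)\le C\Big\langle\frac{z-y_{b'}}{R}\Big\rangle^{-4}P^{12/5}.
\]
Integrating over fast $b'$ with \eqref{eq:fast}, and over $t\in I$, we get $C\delta P^{17/5}=CP^{29/10}$. For large $P_*$, Lemma \ref{lem:flux} therefore applies with $R^3+D\le C\kappa^{-3/2}P^3$.

We choose the hypersurface so that it contains the path of $X$:
\[
\sigma(x)=\min_{s\in I}\big(r(s)+|x-X(s)|\big).
\]
This function is $1$-Lipschitz. For $s,t\in I$ we have $|X(t)-X(s)|\ge\frac P4|t-s|\ge|r(t)-r(s)|$, so $\sigma(X(t))=r(t)$. Consequently $|d_b(t)|\le|X(t)-X_b(t)|$ for slow $b$ and $t\in I$. Define
\[
k(t)=\int_{\rm slow}\jp{X(t)-X_b(t)}^{-8}|\dot X_b(t)|^2\,d\nu(b).
\]
The weight in this integral is at most $C\jp{d_b(t)}^{-2}\jp{(X(t_0)-y_b)/R}^{-4}$. Since $c=P/8$ after $t_0$, the bounds \eqref{eq:flux} and \eqref{eq:sum} yield
\begin{equation}\label{eq:k}
\int_Ik(t)\,dt\le C\kappa^{-3/2}P^2.
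\end{equation}

We estimate the field of the slow particles by \eqref{eq:pauli}, and that of the fast ones by \eqref{eq:fast} and \eqref{eq:sum}. This gives
\[
|\nabla\phi_t(X(t))|\le Ck(t)^{3/5}+CP,\qquad|(\partial_t\phi_t)(X(t))|\le Ck(t)^{4/5}+CP^2.
\]
By H\"older's inequality, \eqref{eq:k} and $\delta=P^{-1/2}$,
\begin{align*}
\int_I|\nabla\phi_t(X)|\,dt&\le C\delta^{2/5}(\kappa^{-3/2}P^2)^{3/5}+C\delta P=C\kappa^{-9/10}P+CP^{1/2},\\
\int_I|(\partial_t\phi_t)(X)|\,dt&\le C\delta^{1/5}P^{8/5}+C\delta P^2\le C\delta P^2.
\end{align*}
For large $\kappa$ and $P_*$, the first estimate shows that $|\dot X(t)-\dot X(t_0)|\le P/8$ on $I$. By maximality, $t_1=\bar t$. The second estimate and \eqref{eq:edot} then prove \eqref{eq:claim}.

\smallskip\noindent\underline{Step 4: Conclusion.}
Suppose that $|\dot X_a(t)|>P(t)/2$ for some $t\le t'$. Let $s<t$ be the last earlier time with $|\dot X_a(s)|=P(s)/2$. We cover $[s,t]$ by finitely many consecutive intervals $[s_j,s_{j+1}]$, with $s_0=s$ and $s_{j+1}=s_j+P(s_j)^{-1/2}$. Applying \eqref{eq:claim} on each of them, including the last, incomplete one, we find
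\[
e_a(t)-e_a(s)\le C\int_s^tP(s')^2\,ds'+CP(t)^{3/2}\le C\kappa^{-1}P(t)^2+CP(t)^{3/2}.
\]
Together with \eqref{eq:point}, this gives
\[
|\dot X_a(t)|^2\le\Big(\frac14+\frac C\kappa\Big)P(t)^2+CP(t)^{9/5}\le\Big(\frac34P(t)\Big)^2
\]
for large $\kappa$ and $P_*$. This improves the first bound in \eqref{eq:boot} and completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:conc}}

Fix a real, even, $L^2$-normalized $\varphi\in C_c^\infty(\{|x|<1\})$. For $a=(y,v)$ define a wave packet and the associated Husimi measure by
\[
\varphi_a(x)=\veps^{-3/4}\varphi\Big(\frac{x-y}{\sqrt\veps}\Big)e^{iv\cdot x/(2\veps)},\qquad d\mu(a)=(4\pi)^{-3}\langle\varphi_a,\omega\varphi_a\rangle\,dy\,dv.
\]
The measure $\mu$ has mass $\veps^3N$ and density at most one. For $y\in Q_z$ we have $\varphi_a=\chi_z\varphi_a$. Moreover, $(4\pi\veps)^{-3}\int\jp{v}^m|\varphi_a\rangle\langle\varphi_a|\,dy\,dv$ is a function of $p$ bounded by $C\jp{p}^m$. Assumption \ref{ass}(ii) therefore gives
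\begin{equation}\label{eq:mom}
\sup_z\int_{y\in Q_z}\jp{v}^m\,d\mu\le A',
\end{equation}
with $A'$ depending only on $A$ and $m$.

Suppose that $a\mapsto Z_a\in\R^3$ satisfies $|Z_a-y|\le L\max\{u,|v|\}$ for some $L,u\ge1$. Then
\begin{equation}\label{eq:count}
\mu(\{|v|\le u,\ Z_a\in Q_z\})\le CL^3u^3,\qquad\mu(\{|v|>u,\ Z_a\in Q_z\})\le CL^3u^{3-m}.
\end{equation}
Indeed, by \eqref{eq:mom}, the labels with $2^ju<|v|\le2^{j+1}u$ contribute at most $C(2^juL)^3(2^ju)^{-m}$. This is summable over $j\ge0$ because $m>3$.

Let $X_a$ be the classical trajectories in the field $E_t=-2\nabla\Phi_t$ of the Hartree solution. We compare $\rho_t$ with the image of $\mu$ under this flow. The estimate for a single wave packet is the standard one; compare \cite{GP}.

\begin{lemma}\label{lem:compare}
Let $t\le T$, and suppose that $M(s)\le M_*$ on $[0,t]$. If $|F|+|\nabla F|\le\jp{\,\cdot-z}^{-8}$ for some $z$, then
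\[
\Big|\int F\rho_t\,dx-\int F(X_a(t))\,d\mu(a)\Big|\le C\veps^{1/4},
\]
where $C$ depends only on $V,T,A,m,M_*$.
\end{lemma}

\begin{proof}
Let $\tilde\omega=\veps^{-3}\int|\varphi_a\rangle\langle\varphi_a|\,d\mu(a)$. The Wigner function of $\tilde\omega$ is obtained from that of $\omega$ by convolving twice with the Wigner function of $\varphi_0$. Equivalently,
\[
\tilde\omega=\int W_\zeta\omega W_\zeta^*\,d\lambda(\zeta),
\]
where $\lambda$ is the probability measure with density proportional to $|\langle\varphi_0,W_\zeta\varphi_0\rangle|^2$. This expression is a fixed Schwartz function of $\sqrt\veps\,\zeta$, so $\int|\zeta|\,d\lambda\le C\veps^{-1/2}$. By \eqref{eq:cocycle} and Assumption \ref{ass}(i), $\|\tilde\omega-\omega\|_{(t)}\le C\veps^{-5/2}$.

Let $U$ be the Hartree propagator and $\varphi_{a,t}=U(t,0)\varphi_a$. From \eqref{eq:off3} we obtain
\[
\Big|\int F\rho_t\,dx-\int\langle\varphi_{a,t},F\varphi_{a,t}\rangle\,d\mu\Big|\le C\veps^3\|U(t,0)(\omega-\tilde\omega)\|_{(0)}\le C\veps^{1/2}.
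\]
It remains to estimate $\Delta_a=|\langle\varphi_{a,t},F\varphi_{a,t}\rangle-F(X_a(t))|$. We do this in two ways.

First, consider
\[
\Sigma(s)=\|(x-X_a(s))\varphi_{a,s}\|^2+\|(2p-\dot X_a(s))\varphi_{a,s}\|^2.
\]
Its derivative is
\[
\dot\Sigma=2\,\mathrm{Re}\,\big\langle(2p-\dot X_a)\varphi_{a,s},\big(x-X_a+E_s(x)-E_s(X_a)\big)\varphi_{a,s}\big\rangle\le C\Sigma.
\]
Since $\Sigma(0)\le C\veps$, it follows that $\Delta_a\le C\veps^{1/2}$.

Second, we have $\|\jp{x(t)-y-tv}^4\varphi_a\|\le C$. By \eqref{eq:off1}, this implies $\|\one_{z'}(0)\varphi_{a,t}\|\le C\jp{z'-y-tv}^{-4}$. Also $|X_a(t)-y-tv|\le C$, because the force is bounded. Hence $\Delta_a\le C\jp{y+tv-z}^{-8}$.

The geometric mean of the two bounds is $C\veps^{1/4}\jp{y+tv-z}^{-4}$. By \eqref{eq:count} with $Z_a=y+tv$, its integral with respect to $\mu$ is at most $C\veps^{1/4}$.
\end{proof}

We can now prove Theorem \ref{thm:conc}. Take $\kappa$ and $P_*$ from Proposition \ref{prp:class}, with the constant $A'$ of \eqref{eq:mom}, and set $L=1+2Te^{\kappa T}$. For $u\ge P_*/2$, to be fixed below, let $\nu$ be the restriction of $\mu$ to $\{|v|\le u\}$. Define $\phi_t$ as in \eqref{eq:force}, and put $\Theta(t)=\|E_t+\nabla\phi_t\|_\infty$. For fixed $\veps$ and $N$, both $M$ and $\Theta$ are continuous in $t$. Suppose that
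\begin{equation}\label{eq:boot2}
M(s)\le M_*,\qquad\Theta(s)\le1\qquad\text{for }0\le s\le t.
\end{equation}

Given a label $a=(y,v)$, we apply Proposition \ref{prp:class} with $P_0=2\max\{u,|v|\}$. It shows that $|X_a(s)-y|\le L\max\{u,|v|\}$ for $s\le t$. So \eqref{eq:count} holds with $Z_a=X_a(s)$. Next we write
\[
E_s+\nabla\phi_s=-2\Big(\nabla V*\rho_s-\int\nabla V(\cdot-X_a(s))\,d\mu\Big)-2\int_{|v|>u}\nabla V(\cdot-X_a(s))\,d\mu.
\]
We apply Lemma \ref{lem:compare} to multiples of the translates of $\partial_jV$ and of $\jp{\cdot}^{-8}$. With \eqref{eq:count}, this gives
\[
\Theta(s)\le C_1L^3u^{3-m}+C_2\veps^{1/4},\qquad M(s)\le C_1L^3u^3+C_2\veps^{1/4}.
\]
Here $C_1$ depends only on $V,A,m$, while $C_2$ also depends on $T$ and $M_*$.

Choose $u$ so large that $C_1L^3u^{3-m}\le1/4$. Then set $M_*=2C_1L^3u^3+2A+1$. Finally, choose $\veps_0$ so that $C_2\veps_0^{1/4}\le1/4$. For $\veps\le\veps_0$, the bounds \eqref{eq:boot2} improve to $M\le M_*/2$ and $\Theta\le1/2$.

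The improved bounds also hold at time zero. Indeed, $M(0)\le A$ by Assumption \ref{ass}(ii), and the estimate for $\Theta(0)$ uses only $X_a(0)=y$. By continuity, \eqref{eq:boot2} holds on all of $[0,T]$.\qed

\appendix

\section{An Example Satisfying Assumption \ref{ass}}\label{app:ex}

We describe a gas released from an array of harmonic traps. Fix $0<r\le1/8$, let $\veps$ be small, and put $n=\lfloor r^2/(2\veps)\rfloor$. Let $h_j$ be the real normalized eigenfunctions of $p^2+x^2$ on $\R$, with eigenvalues $\veps(2j+1)$.

For $j\le n$, these functions are $O(\veps^\infty)$ on $\{|x|\ge3r/2\}$, in every polynomially weighted Sobolev norm. We multiply them by an even smooth cutoff that equals one on $[-3r/2,3r/2]$ and is supported in $[-2r,2r]$, and we apply the Gram--Schmidt procedure. This gives real orthonormal functions $e_0,\dots,e_n$, supported in $[-2r,2r]$. Each $e_j$ has the parity of $h_j$, and $e_j-h_j=O(\veps^\infty)$ in the same norms.

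Write $e_{ijl}=e_i\otimes e_j\otimes e_l$, and let $\omega^0$ be the projection onto the span of the $e_{ijl}$ with $i,j,l<n$. For a finite set $\mathcal Y\subset\mathbb Z^3$, let $\omega$ be the sum of the translates of $\omega^0$ by the elements of $\mathcal Y$. The supports are disjoint, so $\omega$ is a projection of rank $N=n^3|\mathcal Y|$.

Every polynomial in $x$ and $p$ maps the $e_{ijl}$, $i,j,l\le n$, to vectors of uniformly bounded norm. This gives Assumption \ref{ass}(ii) for every $m$. By the ladder relations,
\begin{equation}\label{eq:K}
[x_1,\omega^0]=\sqrt{\veps n/2}\,(K-K^*)+O(\veps^\infty),\qquad K=\sum_{j,l<n}|e_{n,j,l}\rangle\langle e_{n-1,j,l}|.
\end{equation}
Analogous formulas hold for the other components of $x$ and of $p$. Each of these commutators is thus a sum of $2n^2$ rank-one operators, up to a negligible error. Since $\|\jp{x(\tau)}^4e_{ijl}\|\le C_T$ for $\tau\le T$,
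\[
\|\one_z(\tau)[x_i,\omega^0]\|_{\tr}+\|\one_z(\tau)[p_i,\omega^0]\|_{\tr}\le C_T\veps^{-2}\jp{z}^{-4}.
\]
We sum over the translates and use \eqref{eq:Dcomm}. For $|\zeta|\le1$ this gives
\[
\|\cD_\zeta\omega\|_{(\tau)}\le C_T\veps^{-2},\qquad\|\cD_\zeta\omega\|_{\HS}^2\le\|\cD_\zeta\omega\|_{\tr}\le C\veps^{-2}|\mathcal Y|\le C\veps N.
\]
Hence Assumption \ref{ass} holds for all $T$ and $m$, with $A$ independent of $\veps$ and $\mathcal Y$.

\section{Proof of Proposition \ref{prp:opt}}\label{app:opt}

We start with $J=1$ and $\omega=\omega^0$, where $r$ is small and will be fixed below. Then $M(t)\le\veps^3N\le1$, so \eqref{eq:S} holds on $[0,1]$. Let $\Omega_t$ be the Slater determinant of the orbitals evolved with the Hartree propagator $U(t,0)$. With $K$ as in \eqref{eq:K}, define
\[
K_t=U(t,0)KU(t,0)^*,\qquad\Xi_t=n^{-2}\,d\Gamma(K_t)^2\,\Omega_t.
\]
The vector $\Xi_t$ has two particle--hole pairs, and $\|\Xi_t\|^2\le2$. Both $\Omega_t$ and $\Xi_t$ evolve with the generator $d\Gamma(p^2+\Phi_t)$. We multiply $\psi_t$ by a phase to remove the constant in \eqref{eq:L}.

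\smallskip\noindent\underline{A bound on $\cL$.}
On vectors with $j$ pairs, $\DD(f_z)$ is a sum of $2j$ one-body operators, each a compression of $\pm f_z$ up to transposition. Hence $\int\|\DD(f_z)\xi\|^2dz\le4j^2\|f\|_2^2\|\xi\|^2$. Combining this with \eqref{eq:bsum}, \eqref{eq:f3} and \eqref{eq:c1}, we get
\[
\int\big(\|\JJ(f_z)\xi\|^2+\|\JJ(g_z)\xi\|^2\big)dz\le C\veps^{-2}\|\xi\|^2
\]
for all $\xi$ with at most four pairs. Since $\cL$ creates at most two pairs, duality gives $\|\cL\Omega_t\|+\|\cL\Xi_t\|\le C\veps^{-2}$. By \eqref{eq:L} and Duhamel's formula, $\|\psi_t-\Omega_t\|\le Ct$. Therefore
\begin{equation}\label{eq:overlap}
\frac{d}{dt}\langle\Xi_t,\psi_t\rangle=-\frac{i\veps^2}{2}\langle\cL\Xi_t,\psi_t\rangle=-\frac{i\veps^2}{2}\langle\Xi_t,\cL\Omega_t\rangle+O(t).
\end{equation}

\smallskip\noindent\underline{The leading term.}
Put $\varsigma_t(x)=K_t^*(x;x)$ and $\mathcal I(t)=\iint V(x-x')\varsigma_t(x)\varsigma_t(x')\,dx\,dx'$. By Wick's theorem,
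\[
\langle\Xi_t,\cL\Omega_t\rangle=\frac{2}{n^2}\int\big(\tr(K_t^*f_z)\,\tr(K_t^*g_z)-\tr(K_t^*f_zK_t^*g_z)\big)dz=\frac{2\,\mathcal I(t)}{n^2}+O(1).
\]
In the last step we bounded the exchange integral by $\|V\|_\infty\|K\|_{\HS}^2=\|V\|_\infty n^2$.

The function $\varsigma_t$ is a sum of $n^2$ products $\xi_t\overline{\xi_t'}$ of evolved orbitals. These orbitals satisfy $\|p\,\xi_t\|+\|p\,\xi'_t\|\le C$, because $\nabla\Phi_t$ is bounded. They also obey
\[
\partial_t(\xi_t\overline{\xi_t'})=-\nabla\cdot\big((p\,\xi_t)\overline{\xi_t'}+\xi_t\,\overline{p\,\xi_t'}\big).
\]
It follows that $|\mathcal I(t)-\mathcal I(0)|\le Ctn^4$.

At time zero, $\varsigma_0$ is supported in $[-2r,2r]^3$. It is odd in $x_1$ and even in $x_2$ and $x_3$. Moreover $\|\varsigma_0\|_1\le n^2$, and $\int x_1\varsigma_0=n^2(r/2+o(1))$ as $\veps\to0$. Taylor expansion of $V$ at the origin gives
\[
n^{-4}\,\mathcal I(0)=-\tfrac14r^2\,\partial_1^2V(0)+O(r^3)+o(1).
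\]
We fix $r$ so small that $|\mathcal I(0)|\ge cn^4$ for small $\veps$.

Since $\veps n\ge c$ and $\langle\Xi_0,\psi_0\rangle=0$, integrating \eqref{eq:overlap} yields $|\langle\Xi_t,\psi_t\rangle|\ge ct-Ct^2$. As $\Xi_t$ is orthogonal to $\Omega_t$, we conclude that, for a small fixed $T$,
\[
\alpha(T)\ge1-|\langle\Omega_T,\psi_T\rangle|^2\ge\tfrac12|\langle\Xi_T,\psi_T\rangle|^2\ge c.
\]

\smallskip\noindent\underline{Several clusters.}
For general $J$ take $\mathcal Y=\{(j\ell,0,0):1\le j\le J\}$, and let the integer $\ell$ tend to infinity at fixed $\veps$ and $J$. Consider the antisymmetrized product of the $J$ translates of the one-cluster many-body solution. It solves the Schr\"odinger equation up to the interactions between different clusters. Since $V$ is bounded and vanishes at infinity, this error tends to zero in $L^1([0,T];L^2)$ by dominated convergence. The overlaps between different clusters tend to zero as well.

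In the same way, the sum of the translated Hartree solutions solves \eqref{eq:hartree} up to an error that vanishes in trace norm. By Duhamel's formula and Gronwall's lemma, both approximations become exact as $\ell\to\infty$. Thus $\alpha(T)$ converges to $J$ times its one-cluster value. Since $\veps^3N=J(\veps n)^3$, the proposition follows by taking $\ell$ large.\qed

\begin{thebibliography}{99}

\bibitem{BPS} N.~Benedikter, M.~Porta, B.~Schlein. Mean-field evolution of fermionic systems. \emph{Commun. Math. Phys.} 331 (2014).

\bibitem{CCMP} E.~Caglioti, S.~Caprino, C.~Marchioro, M.~Pulvirenti. The Vlasov equation with infinite mass. \emph{Arch. Ration. Mech. Anal.} 159 (2001).

\bibitem{CMP} E.~Caglioti, C.~Marchioro, M.~Pulvirenti. Non-equilibrium dynamics of three-dimensional infinite particle systems. \emph{Commun. Math. Phys.} 215 (2000).

\bibitem{CCM} S.~Caprino, G.~Cavallaro, C.~Marchioro. The Vlasov--Poisson equation in $\R^3$ with infinite charge and velocities. arXiv:1608.02336.

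\bibitem{CMS} G.~Cavallaro, C.~Marchioro, C.~Spitoni. Dynamics of infinitely many particles mutually interacting in three dimensions via a bounded superstable long-range potential. \emph{J. Stat. Phys.} 120 (2005).

\bibitem{EESY} A.~Elgart, L.~Erd\H{o}s, B.~Schlein, H.-T.~Yau. Nonlinear Hartree equation as the mean field limit of weakly coupled fermions. \emph{J. Math. Pures Appl.} 83 (2004).

\bibitem{FPS1} L.~Fresta, M.~Porta, B.~Schlein. Effective dynamics of extended Fermi gases in the high-density regime. \emph{Commun. Math. Phys.} 401 (2023). Statements are numbered as in arXiv:2204.07222.

\bibitem{FPS2} L.~Fresta, M.~Porta, B.~Schlein. Effective dynamics of local observables for extended Fermi gases in the high-density regime. arXiv:2409.14841.

\bibitem{FD} J.~Fritz, R.~L.~Dobrushin. Non-equilibrium dynamics of two-dimensional infinite particle systems with a singular interaction. \emph{Commun. Math. Phys.} 57 (1977).

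\bibitem{GP} F.~Golse, T.~Paul. The Schr\"odinger equation in the mean-field and semiclassical regime. \emph{Arch. Ration. Mech. Anal.} 223 (2017).

\bibitem{LS} M.~Lewin, J.~Sabin. The Hartree and Vlasov equations at positive density. arXiv:1910.09392.

\bibitem{PP} S.~Petrat, P.~Pickl. A new method and a new scaling for deriving fermionic mean-field dynamics. \emph{Math. Phys. Anal. Geom.} 19 (2016).

\bibitem{Pf} K.~Pfaffelmoser. Global classical solutions of the Vlasov--Poisson system in three dimensions for general initial data. \emph{J. Differential Equations} 95 (1992).

\bibitem{Ru} D.~Ruelle. \emph{Statistical Mechanics: Rigorous Results}. Benjamin, 1969.

\bibitem{WF} J.~A.~Wheeler, R.~P.~Feynman. Classical electrodynamics in terms of direct interparticle action. \emph{Rev. Mod. Phys.} 21 (1949).

\end{thebibliography}

\end{document}
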